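\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}

\begin{document}
\title{Positivity of the $F$-signature by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aberbach and Leuschke that positive
$F$-signature characterizes strong $F$-regularity, by showing that the
normalized splitting numbers of a local domain become nondecreasing when they
are twisted by a suitable element.
\end{abstract}

\maketitle

Let $(R,\m,k)$ be a reduced $F$-finite local ring of characteristic $p$ and
dimension $d$, and put $\alpha=\log_p[k:k^p]$. For a power $q$ of $p$, write
$R^{1/q}\cong R^{\oplus a_q}\oplus M_q$, where $R$ is not a direct summand of
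$M_q$. Huneke and Leuschke \cite{HL} named the limit $s(R)$ of the ratios
$a_q/q^{d+\alpha}$ the \emph{$F$-signature}, and related its positivity to weak
$F$-regularity. Aberbach and Leuschke then determined exactly when it is
positive.

\begin{thm}[{\cite{AL}}]\label{main}
For a reduced $F$-finite local ring $R$, each of these conditions implies the
other two:
\begin{enumerate}
\item $\liminf_{q\to\infty} a_q/q^{d+\alpha}>0$;
\item $\limsup_{q\to\infty} a_q/q^{d+\alpha}>0$;
\item $R$ is strongly $F$-regular.
\end{enumerate}
Thus $s(R)$, whenever it exists, is positive exactly for the strongly
$F$-regular rings.
\end{thm}

The difficulty lies in the implication (3)$\Rightarrow$(1). The proof in
\cite{AL}, and the later one by Blickle, Schwede and Tucker
\cite[Theorem 3.18]{BST}, both rest on substantial results from tight closure
theory. Polstra and Tucker found two shorter proofs \cite[Theorem 5.1]{PT}. The
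first of them completes $R$, chooses a generically separable Noether
normalization $A\subseteq R$ by the Cohen--Gabber theorem, and uses a
discriminant to obtain one element $c\ne0$ that multiplies every $R^{1/q}$ into
the free module $R[A^{1/q}]$. A single splitting of $c$ then produces many free
summands. De Stefani, Polstra and Yao \cite[Theorem 7.5]{DPY} give a direct
proof that covers nonlocal domains and Cartier algebras. As we recall it (we
have not rechecked the details), it iterates an embedding into a free module
and shows separately that the square of one element kills the cokernels of all
the iterates. See \cite[Section 9.2]{MP} for a textbook account, and
\cite{AA,LP} for recent quantitative bounds.

In this note we replace the control of all $R^{1/q}$ at once by an inequality
between consecutive terms of one sequence. For $c\in R$, let $a_q(c)$ be the
largest rank of a free module onto which a linear map defined on $R^{1/q}$ can
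carry $c^{1/q}R^{1/q}$.

\begin{thm}\label{monotone}
If $R$ is an $F$-finite local domain, then there is a nonzero $c\in R$ for which
$a_q(c)/q^{d+\alpha}$ is a nondecreasing function of $q$.
\end{thm}

Strong $F$-regularity gives this sequence a positive term, and
$a_q\ge a_q(c)$, so (3)$\Rightarrow$(1) follows at once. The proof of
Theorem~\ref{monotone} takes a few lines and uses only a single map from
$R^{1/p}$ to a free module. It needs no completion, Noether normalization,
discriminant or tight closure, and there are no accumulating denominators to
estimate. We prove Theorem~\ref{main} in full, using nothing beyond Nakayama's
lemma, prime avoidance and the Hilbert--Samuel polynomial. The excellence
hypothesis stated in \cite{AL} plays no role.

Our argument is a streamlining of those in \cite{PT} and \cite{DPY}, and the
idea of splitting one fixed element is theirs. Comparing $R^{1/p}$ with a free
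module and then taking roots is the method of \cite{Monsky,Tucker,PT}. Passing
to a square is familiar from the construction of test elements \cite{HH}, and
the $a_q(c)$ are splitting numbers of the kind used for pairs in \cite{BST}.
The three lemmas below are standard. What we have not seen elsewhere is the
monotonicity itself. It also yields, with almost no further work, the existence
of $s(R)$ \cite{Tucker} and its lower semicontinuity \cite{Polstra}, as we
explain at the end.

\section{The Main Result}

We keep the notation above. All rings are Noetherian, $\lambda$ denotes length
over $R$, and $\m$ is generated by $v\ge1$ elements. For an ideal $I$ we write
$I^{1/q}=\{x^{1/q}\mid x\in I\}$, so that $IR^{1/q}=(I^{[q]})^{1/q}$. Since
$[k^{1/q}:k]=q^\alpha$, an ideal $I$ of finite colength satisfies
\begin{equation}\label{length}
\lambda(R^{1/q}/I^{1/q})=q^{\alpha}\lambda(R/I).
\end{equation}
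An $R$-linear map $\varphi\colon R^{1/q}\to R^{\oplus r}$ has a $q'$th root for
every power $q'$ of $p$. This is the map
$\varphi^{1/q'}\colon R^{1/qq'}\to (R^{1/q'})^{\oplus r}$ given coordinatewise
by $y^{1/q'}\mapsto\varphi(y)^{1/q'}$. It is linear over $R^{1/q'}$, and hence
over $R$.

\begin{defn}
For $c\in R$, let $a_q(c)$ be the largest $r\ge0$ such that some $R$-linear map
$R^{1/q}\to R^{\oplus r}$ sends $(cR)^{1/q}$ onto $R^{\oplus r}$.
\end{defn}

If $\varphi((cu)^{1/q})=1$, then $y\mapsto\varphi(u^{1/q}y)$ sends $c^{1/q}$ to
$1$. So $a_q(c)>0$ if and only if some $R$-linear map $R^{1/q}\to R$ sends
$c^{1/q}$ to $1$. The definition of strong $F$-regularity therefore reads as
follows: $R$ is \emph{strongly $F$-regular} if, for each $c$ outside the minimal
primes, $a_q(c)>0$ for all large $q$.

We need the rank of $R^{1/p}$. The formula is due to Kunz \cite{Kunz}; we
include a proof that avoids completion.

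\begin{lemma}\label{rank}
If $R$ is a domain, then $R^{1/p}$ has rank $p^{d+\alpha}$ over $R$.
\end{lemma}

\begin{proof}
We have $\m^{p(t+v)}\subseteq(\m^t)^{[p]}\subseteq\m^{pt}$ for all $t$, so
\eqref{length} gives
$$p^\alpha\lambda(R/\m^{pt})\le\lambda(R^{1/p}/\m^tR^{1/p})
\le p^\alpha\lambda(R/\m^{p(t+v)}).$$
For a finitely generated module $M$ of rank $n$, the ratio
$d!\,\lambda(M/\m^tM)/t^d$ tends to $n\,e(R)$, where $e(R)>0$ is the
multiplicity of $R$ \cite[Theorem 14.8]{Matsumura}. Multiply the display by
$d!/t^d$ and let $t\to\infty$.
\end{proof}

The next proof contains the main step.

\begin{proof}[Proof of Theorem~\ref{monotone}]
Put $n=p^{d+\alpha}$. By Lemma~\ref{rank}, after clearing denominators we have
an $R$-linear map $\theta\colon R^{1/p}\to R^{\oplus n}$ whose cokernel is
killed by some $b\neq0$. Set $c=b^2$. Since $c$ divides $b^p$, the module
$(cR)^{1/p}$ contains $bR^{1/p}$, and so
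$$\theta\bigl((cR)^{1/p}\bigr)\supseteq b\,\theta(R^{1/p})
\supseteq (cR)^{\oplus n}.$$
Taking $q$th roots, we find that the image of $(cR)^{1/pq}$ under
$\theta^{1/q}$ contains $((cR)^{1/q})^{\oplus n}$. Hence, if
$\varphi\colon R^{1/q}\to R^{\oplus r}$ sends $(cR)^{1/q}$ onto $R^{\oplus r}$,
the composite
$$R^{1/pq}\xrightarrow{\ \theta^{1/q}\ }(R^{1/q})^{\oplus n}
\xrightarrow{\ \varphi^{\oplus n}\ }R^{\oplus rn}$$
sends $(cR)^{1/pq}$ onto $R^{\oplus rn}$. Thus
$a_{pq}(c)\ge p^{d+\alpha}a_q(c)$.
\end{proof}

It remains to compare $a_q(c)$ with $a_q$, and to recall two facts about
splittings from \cite{HH}.

\begin{lemma}\label{compare}
If $c$ lies in no minimal prime of $R$, then
$$0\le a_q-a_q(c)=O(q^{d+\alpha-1}).$$
\end{lemma}

\begin{proof}
Every linear map $M_q\to R$ has image in $\m$, since a surjection would split.
So a surjection $R^{1/q}\to R^{\oplus r}$ induces a surjection
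$R^{\oplus a_q}\to k^{\oplus r}$, and this shows that $a_q(c)\le a_q$.

Let $\pi\colon R^{1/q}\to R^{\oplus a_q}$ be the projection, let
$V\subseteq k^{\oplus a_q}$ be the reduction of $\pi((cR)^{1/q})$ modulo $\m$,
and let $r=\dim_kV$. Some $r$ of the coordinates map $V$ onto $k^{\oplus r}$.
By Nakayama's lemma the same coordinates of $\pi$ send $(cR)^{1/q}$ onto
$R^{\oplus r}$, so $a_q(c)\ge r$. Now $k^{\oplus a_q}/V$ is a quotient of
$R^{1/q}/(cR+\m^{[q]})^{1/q}$, and $\m^{vq}\subseteq\m^{[q]}$. By
\eqref{length},
$$a_q-a_q(c)\le a_q-r\le q^\alpha\lambda\bigl(R/(cR+\m^{vq})\bigr).$$
The last length is $O(q^{d-1})$, because $R/cR$ is zero or has dimension less
than $d$.
\end{proof}

\begin{lemma}\label{standard}
\textup{(a)} If $q\ge p$ and $a_q(c)>0$, then $a_{pq}(c)>0$.

\textup{(b)} If $R$ is strongly $F$-regular, then it is a domain.
\end{lemma}

\begin{proof}
(a) Suppose that $\varphi\colon R^{1/q}\to R$ sends $c^{1/q}$ to $1$. Define
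$\sigma\colon R^{1/p}\to R$ by $\sigma(y)=\varphi(c^{1/q}y)$. Then
$\sigma(1)=1$, so $\sigma\circ\varphi^{1/p}$ sends $c^{1/pq}$ to $1$.

(b) Otherwise $R$ has minimal primes $P_1,\dots,P_h$ with $h\ge2$. Choose
$x\in P_1$ outside $P_2\cup\dots\cup P_h$, and $y\in P_2\cap\dots\cap P_h$
outside $P_1$. Then $xy=0$ and $x+y$ lies in no minimal prime, so
$\varphi(x^{1/q})+\varphi(y^{1/q})=1$ for some $q$ and some linear map
$\varphi\colon R^{1/q}\to R$. The first summand is killed by $y\ne0$ and the
second by $x\ne0$. Both therefore lie in $\m$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (1) implies (2). Assume (2), and let $c$ lie in no minimal prime. By
Lemma~\ref{compare} we have $\limsup a_q(c)/q^{d+\alpha}>0$. Hence $a_q(c)>0$
for some $q\ge p$, and then for every larger $q$ by Lemma~\ref{standard}(a).
This proves (3).

Assume (3). Then $R$ is a domain by Lemma~\ref{standard}(b). Take $c$ as in
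Theorem~\ref{monotone}, and choose $q_0$ with $a_{q_0}(c)\ge1$. For all
$q\ge q_0$,
$$\frac{a_q}{q^{d+\alpha}}\ \ge\ \frac{a_q(c)}{q^{d+\alpha}}\ \ge\
\frac{a_{q_0}(c)}{q_0^{\,d+\alpha}}\ \ge\ \frac{1}{q_0^{\,d+\alpha}},$$
which proves (1). The assertion about $s(R)$ is a special case of the
equivalence.
\end{proof}

\medskip

Monotonicity also recovers Tucker's theorem \cite{Tucker} that $s(R)$ exists.
If $R$ is not a domain, the limit is $0$ by Theorem~\ref{main} and
Lemma~\ref{standard}(b). If $R$ is a domain, then $R^{1/q}$ has rank
$q^{d+\alpha}$, so the sequence in Theorem~\ref{monotone} is bounded by $1$ and
converges. Lemma~\ref{compare} then gives
\begin{equation}\label{sup}
s(R)=\sup_q\frac{a_q(c)}{q^{d+\alpha}}.
\end{equation}

Finally, let $S$ be any $F$-finite domain. We may choose $\theta$, $b$ and $c$
over $S$, and they then serve for every localization $S_P$. The denominator in
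\eqref{sup} is the rank of $S^{1/q}$, which does not depend on $P$. The
numerator is lower semicontinuous in $P$. Indeed, a map
$S_P^{1/q}\to S_P^{\oplus r}$ is, up to a unit, the localization of a map
$S^{1/q}\to S^{\oplus r}$, and the cokernel of the restriction of that map to
$(cS)^{1/q}$ has closed support. A supremum of lower semicontinuous functions
is lower semicontinuous, so we obtain the theorem, due to Polstra
\cite{Polstra} and independently to Tucker (see \cite{PT}), that
$P\mapsto s(S_P)$ is lower semicontinuous on $\Spec S$.

\end{document}
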